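# Semiparametrically efficient estimation of the Pickands dependence function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genest and Segers (2009) asked for a semiparametrically efficient estimator of the Pickands dependence function of an extreme-value copula. We construct one in every dimension. With known margins, it is efficient at every extreme-value copula, including singular ones. With unknown margins, it is rank-based and is efficient whenever the spectral measure has finite Fisher information. This covers the logistic, Dirichlet, Hüsler–Reiss and extremal-$t$ models. The main step is to determine the tangent space of the nonparametric max-stable model.

## 1. Introduction

An extreme-value copula is determined by its Pickands function $A$. Genest and Segers [10, §6] conclude their study of its estimation by noting that "the problem of constructing a truly semiparametric efficient estimator of a Pickands dependence function remains open."

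**Previous results.** The classical estimators are those of Pickands [15] and of Capéraà, Fougères and Genest (CFG) [3]. For known margins, Gudendorf and Segers [11] implemented the optimal endpoint correction of the CFG estimator by regression on $d$ control variates. For unknown margins, rank-based versions were analysed in [10, 12]. Bücher, Dette and Volgushev [1] improved on these by optimising over an infinite-dimensional class of weighted estimators; see also Peng, Qian and Yang [14]. These optimality results hold within particular classes of estimators.

Efficiency among all regular estimators is known for *parametric* families. See Dombry, Engelke and Oesting [8] for max-stable families with known margins, and Chen, Fan and Tsyrennikov [6] for copula families with unknown margins. For the nonparametric model, to our knowledge, neither the efficiency bound nor an estimator attaining it was known, even for $d=2$ with known margins.

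**New results.** Theorem 1 determines the tangent space and hence the bound. Theorem 2 gives an explicit estimator attaining it. Theorem 3 shows that this estimator is at least as good as the weighted estimators, and strictly better than the Pickands and CFG estimators in smooth bivariate models.

For unknown margins, the lower bound uses the finite-information condition (R) below. We do not know whether (R) can be dropped. The limit theory of the estimator does not need it.

**Method.** The key idea of [8] is that the Poisson representation writes a max-stable likelihood as a sum of positive terms involving at most $d$ Poisson points. Termwise bounds and homogeneity then give differentiability in quadratic mean. We apply this idea to arbitrary perturbations of the spectral measure, and also use it to prove a converse: every direction that preserves max-stability to first order is a limit of such scores.

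The estimator uses max-stability as a family of moment restrictions, following Chamberlain [5] and, for the regularisation, Carrasco and Florens [4]. Such restrictions were used for testing in [13].

## 2. Setting and results

Inequalities, minima, powers and exponentials of vectors are taken coordinatewise. The letter $c$ denotes constants that depend only on $d$.

### 2.1 The model

Let $Z_1,\dots,Z_n$ be independent copies of $Z\in\mathbb R^d$, with continuous margins $F_j$ and copula $C(e^{-x})=e^{-\ell(x)}$, where
$$\ell(x)=\int_V\max_k(x_k/v_k)\,Q(dv),\qquad V=\{v\in[1,\infty]^d:\min_k v_k=1\}.$$
The spectral measure $Q$ is arbitrary, subject to $\int v_j^{-1}dQ=1$ for all $j$. In particular $Q(V)=\ell(\mathbf 1)\le d$. The Pickands function $A$ is the restriction of $\ell$ to the unit simplex $\Delta$.

Let $U$ be obtained by applying $F_j$ to the $j$th coordinate of $Z$, and let $X=-\log U$. Write $P$ for the law of $X$ and $S(x)=P(X>x)=e^{-\ell(x)}$. The vectors $Z,U,X$ determine each other almost surely, so we identify functions of them.

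The right partial derivative of $\ell$ is
$$\ell_j(x)=\int v_j^{-1}1\{x_j/v_j\ge x_k/v_k\ \text{for all }k\}\,Q(dv).\tag{1}$$
It is constant on rays. Call $x\ne0$ *smooth* if $\ell_j$ is continuous at $x$ whenever $x_j>0$. By convexity, almost every $x$ is smooth.

For $g\in L^2(Q)$ put $\ell^g(x)=\int\max_k(x_k/v_k)\,g(v)\,Q(dv)$. Our regularity condition is:

**(R)** For each $j$ there is $g_j\in L^2(Q)$ with $x_j\ell_j(x)=\ell^{g_j}(x)$ for all $x$.

It says that rescaling a coordinate has finite Fisher information at the level of $Q$. Under (R), every point is smooth. Section 8 verifies (R) for the standard models.

### 2.2 Tangent spaces

A *score* is a function $s\in L^2_0(P)$ for which the model contains a path $(P_t)_{t\ge0}$ with
$$\int\big(\sqrt{dP_t}-\sqrt{dP}-\tfrac t2s\sqrt{dP}\big)^2=o(t^2).$$
The *tangent set* is the set of all scores. It is closed: if $s_k\to s$, use the path for $s_k$ on $(t_{k+1},t_k]$, with $t_k\downarrow0$ fast enough.

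For $s\in L_0^2(P)$ define
$$Ds(x)=-\frac{E[s\,1\{X>x\}]}{S(x)},\qquad Ls(x)=Ds(x)-\sum_j\ell_j(x)\,Ds(x_je_j).$$
The function $Ds$ is continuous on $[0,\infty)^d$. Define the closed subspaces
$$\begin{aligned}
\mathcal E&=\{s: Ds(rx)=rDs(x)\text{ for all }r>0,\ x\ge0\},\\
\mathcal E_0&=\{s\in\mathcal E: Ds(e_j)=0\text{ for all }j\},\\
\mathcal S&=\{s: Ls(rx)=rLs(x)\text{ for all }r>0\text{ and all smooth }x>0\}.
\end{aligned}$$

**Theorem 1.**

(a) With known margins, the tangent set equals $\mathcal E_0$ at every extreme-value copula.

(b) With unknown margins, the tangent set is contained in $\mathcal S$. Under (R) it equals $\mathcal S$.

Let $u^{(j)}$ be the vector with $j$th coordinate $u_j$ and all others equal to 1. For $u=e^{-x}$ put $C_j(u)=e^{x_j-\ell(x)}\ell_j(x)$, which is a version of $\partial_jC$. Set
$$\chi_u=1\{U\le u\}-C(u),\qquad \psi_u=\chi_u-\sum_jC_j(u)\chi_{u^{(j)}},$$
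and let $\varphi_x^0=-\chi_u/C(u)$ and $\varphi_x=-\psi_u/C(u)$. Then
$$E[s\varphi^0_x]=Ds(x),\qquad E[s\varphi_x]=Ls(x).\tag{2}$$
Let $\Pi^0$ and $\Pi$ be the orthogonal projections onto $\mathcal E_0$ and $\mathcal S$.

### 2.3 The estimator

Let $\hat U_i$ be the vector of ranks of $Z_i$ divided by $n$, and let $\hat C$ be the empirical distribution function of the $\hat U_i$. With $h=n^{-1/3}$, put
$$\hat C_j(u)=\min\Big\{1,\frac{\hat C(u)-\hat C(u-he_j)}h\Big\},$$
$$\hat\chi_{u,i}=1\{\hat U_i\le u\}-\hat C(u),\qquad \hat\psi_{u,i}=\hat\chi_{u,i}-\sum_j\hat C_j(u)\hat\chi_{u^{(j)},i}.$$
In $\mathbb H=L^2(\{2,3\}\times[0,1]^d)$ define
$$\hat m(k,u)=\hat C(u^{1/k})^k-\hat C(u),\qquad \hat M_i(k,u)=k\hat C(u^{1/k})^{k-1}\hat\psi_{u^{1/k},i}-\hat\psi_{u,i}.$$
Choose $\lambda=\lambda_n\to0$ with $n^{1/12}\lambda_n\to\infty$, and set
$$\hat\Sigma=\frac1n\sum_i\hat M_i\otimes\hat M_i,\qquad \hat a_i=\langle\hat M_i,(\hat\Sigma+\lambda)^{-1}\hat m\rangle .$$
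Equivalently, $\hat a$ solves the $n\times n$ system
$$\lambda\hat a_i+\frac1n\sum_l\langle\hat M_i,\hat M_l\rangle\hat a_l=\langle\hat M_i,\hat m\rangle.$$
The estimator is
$$\hat C^*(u)=\hat C(u)-\frac1n\sum_i\hat a_i\hat\psi_{u,i},\qquad \hat A_n(w)=-\log\max\{\hat C^*(e^{-w}),\tfrac14\}.$$

For known margins, define $\hat A^0_n$ in the same way, with $U_i$ in place of $\hat U_i$ and $\hat\chi$ in place of $\hat\psi$. In addition, append $d$ real coordinates to $\hat m$ and $\hat M_i$. These are $\hat C(u^{(j)})-\frac12$ and $\hat\chi_{u^{(j)},i}$ respectively, taken at $u_j=\frac12$.

Like the classical estimators, ours are not forced to be convex. Write $\mathbb G_n$ for the empirical process.

**Theorem 2.** Let $C$ be any extreme-value copula.

(a) With known margins, for every $w\in\Delta$,
$$\sqrt n\,(\hat A^0_n-A)(w)=\mathbb G_n\Pi^0\varphi^0_w+o_P(1).$$
The process converges weakly in $\ell^\infty(\Delta)$, and $\hat A_n^0(w)$ is efficient.

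(b) With unknown margins, for every smooth $w\in\Delta$, the estimator $\hat A_n(w)$ is regular and
$$\sqrt n\,(\hat A_n-A)(w)=\mathbb G_n\Pi\varphi_w+o_P(1).$$
If all points are smooth, the process converges weakly in $\ell^\infty(\Delta)$. Under (R), $\hat A_n(w)$ is efficient for every $w$.

Here *efficient* means asymptotically linear with the efficient influence function. Such an estimator attains the convolution and local asymptotic minimax bounds [17, Theorems 25.20–25.21 and Lemma 25.23]. In particular, no regular estimator has a smaller asymptotic variance.

### 2.4 Comparison with earlier estimators

The rank-based estimators of [1, 10, 12, 14] use the empirical copula only along the curve $r\mapsto e^{-rw}$. Their limit theorems give asymptotic variances $\|\varphi^\kappa\|^2$, where
$$\varphi^\kappa=\int_0^\infty r^{-1}\varphi_{rw}\,\kappa(dr)$$
for a probability measure $\kappa$ such that the integral converges absolutely in $L^2(P)$. The Pickands estimator corresponds to the density $A(w)^2re^{-rA(w)}$, and the CFG estimator to $A(w)e^{-rA(w)}$ [10, (3.5)–(3.6)].

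**Theorem 3.** Let $w>0$ be a smooth point of $\Delta$.

(a) For every such $\kappa$, $\ \|\Pi\varphi_w\|\le\|\varphi^\kappa\|$.

(b) Suppose that $d=2$, that $\ell$ is $C^4$ near $w$, and that $A(w)>\max(w_1,w_2)$. The inequality is strict whenever $\kappa$ has a continuous density not proportional to
$$\frac{e^{-rA(w)}}{r\ell_1(w)\ell_2(w)-\partial_1\partial_2\ell(w)}.$$
In particular, it is strict for the Pickands and CFG estimators.

(c) At independence, $\Pi\varphi_w=0$, so $\hat A_n(w)-A(w)=o_P(n^{-1/2})$.

For comparison with (c), the bivariate Pickands estimator has asymptotic variance $3t(1-t)/\{(2-t)(1+t)\}$ at independence, where $w=(1-t,t)$ [10, Corollary 3.4].

## 3. Scores from the Poisson representation

Let $\mu$ be the image of $dr\,Q(dv)$ under $(r,v)\mapsto y=rv$, so that $r=r(y)=\min_jy_j$. Then $\mu\{y\not>x\}=\ell(x)$, and $X$ can be realised as the minimum of a Poisson process with intensity $\mu$.

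Each margin of $\mu$ is Lebesgue measure on $(0,\infty)$, so each $X_j$ is attained by exactly one point. The set $\mathcal X$ of these *extremal points* has at most $d$ elements. Write $g(rv)=g(v)$ and define
$$\Gamma g=E\Big[\sum_{y\in\mathcal X}g(y)\,\Big|\,X\Big]-\ell^g(X).$$

**Lemma 4.**

(i) For bounded $g$, the laws $P_t$ with survival functions $e^{-\ell-t\ell^g}$ form a path with score $\Gamma g$.

(ii) The minimum of two independent copies of $X$ has law at most $2^dP$.

(iii) For $g\in L^2(Q)$ we have $\Gamma g\in L_0^2(P)$, $D\Gamma g=\ell^g$, and
$$E[(\Gamma g)^2\mid X_j]\le c(1+X_j)^2\|g\|^2_{L^2(Q)}.\tag{3}$$

*Proof.* The multivariate Mecke formula gives the law of $\mathcal X$, as in [8, 9]:
$$E\,\Phi(\mathcal X)=\sum_{k=1}^d\frac1{k!}\int_{O_k}\Phi(\{y^1,\dots,y^k\})\,e^{-\ell(y^1\wedge\dots\wedge y^k)}\,d\mu^{\otimes k}.$$
Here $O_k$ is the set of tuples with finite minimum in which each point is the unique minimiser of some coordinate. Replace $Q$ by $(1+tg)Q$, where $1+tg\ge\frac12$. This gives
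$$\frac{dP_t}{dP}=e^{-t\ell^g(X)}\,E\Big[\prod_{y\in\mathcal X}(1+tg(y))\,\Big|\,X\Big].$$
Taking $t=g=1$ proves (ii). Since $|\mathcal X|\le d$ and $|\ell^g(X)|\le\|g\|_\infty\sum_jX_j$, the density equals $1+t\Gamma g+O(t^2)$ in $L^2(P)$. This proves (i). Differentiating $P_t(X>x)$ gives $D\Gamma g=\ell^g$ for bounded $g$.

Given $X_j=a$, the Poisson process consists of one point with direction distributed as $v_j^{-1}Q(dv)$, together with an independent Poisson process on $\{y_j>a\}$. The latter has no point with $y_k\le z$ with probability at most $e^{-(z-a)_+}$. Hence
$$E[\max_kX_k^2\mid X_j=a]\le c(1+a)^2,$$
which controls $|\ell^g(X)|\le\|g\|_{L^1(Q)}\max_kX_k$.

A point $rv$ of the latter process can be extremal only if, for some $k$, no other point has $k$th coordinate at most $r$. By the Mecke formula,
$$E\Big[\sum_{y\in\mathcal X}g(y)^2\,\Big|\,X_j=a\Big]\le\|g\|_{L^2(Q)}^2\Big(1+d\int_0^\infty e^{-(r-a)_+}dr\Big).$$
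Cauchy–Schwarz now gives (3). Thus $\Gamma$ is bounded, and the rest of (iii) follows by density. ∎

## 4. The converse

**Proposition 5.** For every $Q$, the space $\{\Gamma g: g\text{ bounded}\}$ is dense in $\mathcal E$.

The difficulty is that, for $s\in\mathcal E$, the function $Ds$ is not known to have a finite signed spectral measure. We work with censored versions of that measure.

### Step 1. An equivalent inner product

For finite signed measures on $(0,1]^d$, let $\alpha*\beta$ be the image of $\alpha\otimes\beta$ under the coordinatewise minimum. Such a measure is determined by its survival function on $[0,1)^d$, and $*$ multiplies survival functions.

Let $\bar P$ be the law of $X\wedge\mathbf 1$. Let $\bar\mu$ be the image of $\mu|_{\{r<1\}}$ under $y\mapsto y\wedge\mathbf 1$. Then
$$\bar P=e^{-\ell(\mathbf 1)}\sum_{k\ge0}\frac{\bar\mu^{*k}}{k!}\qquad\text{has the inverse}\qquad \bar P^{-1}=e^{\ell(\mathbf 1)}\sum_{k\ge0}\frac{(-\bar\mu)^{*k}}{k!}.$$
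In particular, $\bar\mu\le e^d\bar P$ and $|\bar P^{-1}|\le e^{2d}\bar P$.

By Lemma 4(ii) and Cauchy–Schwarz,
$$\iint|\phi(y\wedge y')f(y)|\,\bar P(dy)\bar P(dy')\le2^{d/2}\|\phi\|_{L^2(\bar P)}\|f\|_{L^2(\bar P)}.$$
So convolution with $\bar P$ and convolution with $\bar P^{-1}$ both act boundedly on densities in $L^2(\bar P)$.

For $s\in\mathcal E$, let $\bar s=E[s\mid X\wedge\mathbf 1]$ and define
$$\nu=(\bar s\bar P)*\bar P^{-1}=\rho\bar P.$$
Then $\nu$ has survival function $-Ds$, and the norms $\|\rho\|$ and $\|\bar s\|$ are comparable.

We claim that $\|s\|\le c\|\bar s\|$. Let $a>1$ and realise $X=aX'\wedge\frac a{a-1}X''$, with $X',X''$ independent copies of $X$. (This is the coupling behind the semigroup studied in [7].) For $x\in[0,a)^d$, homogeneity of $Ds$ gives
$$aE[\bar s(X'\wedge\mathbf 1)1\{X>x\}]=-aDs(x/a)S(x)=E[s(X)1\{X>x\}].$$
Thus $s(X)=aE[\bar s(X'\wedge\mathbf 1)\mid X\wedge a\mathbf 1]$ on the event $\{\max_jX_j<a\}$. Also, $\max_jX_j\ge a/2$ implies $\max_jX''_j\ge(a-1)/2$. By Jensen's inequality and independence,
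$$E[s^2;\ a/2\le\max_jX_j<a]\le a^2d\,e^{-(a-1)/2}\|\bar s\|^2 .$$
Sum over $a=2,4,8,\dots$, and use $s=\bar s$ on $\{\max_jX_j<1\}$. This proves the claim.

Let $\Omega=(0,1]^d\setminus\{\mathbf 1\}$. The measure $\nu$ has total mass zero, and $\bar P\{\mathbf 1\}\ge e^{-d}$. So $\rho(\mathbf 1)$ is controlled by the restriction of $\rho$ to $\Omega$. Therefore
$$[s,s']=\int_\Omega\rho\rho'\,d\bar P$$
is an inner product on $\mathcal E$ equivalent to that of $L^2(P)$.

For $s'=\Gamma g$, the measure $\nu'|_\Omega$ is the image of $g\mu|_{\{r<1\}}$ under $y\mapsto y\wedge\mathbf 1$. Indeed, that image minus $(\int g\,dQ)\delta_{\mathbf 1}$ has survival function $-\ell^g$.

For a Borel function $f$ on $\Omega$, write $f_r(v)=f(rv\wedge\mathbf 1)$, for $0<r<1$. From now on, fix $s\in\mathcal E$ with $[s,\Gamma g]=0$ for all bounded $g$. This means
$$\int_0^1\rho_r(v)\,dr=0\quad\text{for $Q$-almost every }v.\tag{4}$$
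We must show that $\rho=0$, $\bar P$-almost everywhere on $\Omega$.

### Step 2. Polar form of $\nu$

Let $\mathcal F_r$ be the $\sigma$-field on $V$ generated by $v\mapsto rv\wedge\mathbf 1$. It increases as $r\downarrow0$.

Define $\nu_a$ on $(0,a]^d$ by $\nu_a(aB)=a\nu(B)$. By homogeneity, every $\nu_a$ has survival function $-Ds$. Hence, for $a'<a$, the image of $\nu_a$ under $y\mapsto y\wedge a'\mathbf 1$ is $\nu_{a'}$.

For $G\in\mathcal F_\varepsilon$ put
$$\dot Q(G)=\nu_{1/\varepsilon}\{y:r(y)<1,\ y/r(y)\in G\}.$$
For $0<b\le1$, membership of the set $\{r(y)<b,\ y/r(y)\in G\}$ depends only on $y\wedge(b/\varepsilon)\mathbf 1$. This has two consequences. First, $\dot Q(G)$ does not depend on the choice of $\varepsilon$. Second, the $\nu_{1/\varepsilon}$-measure of this set equals its $\nu_{b/\varepsilon}$-measure, which is $b\dot Q(G)$ by scaling.

So $\dot Q$ is a finite signed measure on each $\mathcal F_r$, and
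$$\int_\Omega f\,d\nu=\int_0^1\!\!\int_Vf_r\,d\dot Q\,dr\tag{5}$$
for every bounded Borel $f$ that vanishes when $r(y)$ is small.

### Step 3. A maximum principle

**Lemma 6.** Let $|f|\le1$ satisfy $\int f_r^2\,dQ=O(r)$ as $r\downarrow0$. Put $\Lambda_r(G)=\int_Gf_r\,d\dot Q$ for $G\in\mathcal F_r$. Suppose that, for some $r_1\le 1$,
$$\Lambda_{r_0}(G)\le\Lambda_r(G)\quad\text{whenever }0<r<r_0<r_1\text{ and }G\in\mathcal F_{r_0}.$$
Then $\Lambda_r\le0$ for all $r<r_1$.

*Proof.* Let $B_r(v)=\{j:rv_j<1\}$. This set is $\mathcal F_r$-measurable and grows as $r\downarrow0$. We show by downward induction on $k$ that every $\Lambda_r$ is nonpositive on subsets of $\{|B_r|\ge k\}$. This is vacuous for $k=d+1$.

Assume it for $k+1$, and let $G\in\mathcal F_{r_0}$ be contained in $\{|B_{r_0}|=k\}$. For $r<r_0$,
$$\Lambda_{r_0}(G)\le\Lambda_r(G)\le\Lambda_r(G\cap\{B_r=B_{r_0}\}).$$
Average over $r\in(\varepsilon,2\varepsilon)$, where $2\varepsilon<r_0$, and apply (5). This gives
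$$\Lambda_{r_0}(G)\le\frac1\varepsilon\int F\rho\,d\bar P,\qquad F_r=f_r\,1_{G\cap\{B_r=B_{r_0}\}}\,1\{\varepsilon<r<2\varepsilon\}.$$

If $F(y)\ne0$, each coordinate of $y$ either equals 1 or is smaller than $\delta=2\varepsilon/r_0$. Suppose $X\wedge\mathbf 1$ has this form and exactly one Poisson point $y$ has $r(y)<\delta$. Then $X\wedge\mathbf 1=y\wedge\mathbf 1$. Two or more such points occur with probability at most $(d\delta)^2$. Therefore
$$\int F^2d\bar P\le\int F^2d\bar\mu+(d\delta)^2=O(\varepsilon^2).$$
By Cauchy–Schwarz,
$$\Lambda_{r_0}(G)\le O(1)\Big(\int_{r(y)<2\varepsilon}\rho^2\,d\bar P\Big)^{1/2},$$
and the right side tends to zero with $\varepsilon$. ∎

If $G\in\mathcal F_{r_1}$ is $Q$-null, apply the lemma with $f_r=\pm1_G$ for $r<r_1$. It gives $\dot Q(G)=0$. Together with (5), this shows that
$$\dot Q\ll Q\text{ on each }\mathcal F_r,\qquad \nu\ll\bar\mu\text{ on }\Omega.\tag{6}$$

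### Step 4. Conclusion

Put $N_r(v)=\int_r^1\rho_t(v)\,dt$, or $0$ if the integral does not converge absolutely. This depends only on $rv\wedge\mathbf 1$, so it defines a Borel function $N$ on $\Omega$. By (4), $N_r=-\int_0^r\rho_t\,dt$ almost everywhere. Hence
$$\int N_r^2\,dQ\le r\int\rho^2d\bar\mu=O(r).$$

We apply Lemma 6 to $f=\tanh N$. To check monotonicity, let $\rho^{(m)}=\rho1\{|\rho|\le m\}$, and define $N^{(m)}$ from $\rho^{(m)}$. For $r<r_0$ and $G\in\mathcal F_{r_0}$, the chain rule, Fubini's theorem and (5) give
$$\int_G\big(\tanh N^{(m)}_r-\tanh N^{(m)}_{r_0}\big)\,d\dot Q=\int_{\{r<r(y)<r_0,\ y/r(y)\in G\}}\rho\,\rho^{(m)}\operatorname{sech}^2N^{(m)}\,d\bar P\ \ge0.\tag{7}$$
By (6) and dominated convergence, we may let $m\to\infty$ on the left. So Lemma 6 applies and yields $\int\tanh N_r\,d\dot Q\le0$.

Identity (7) also holds for $r_0=1$ and $G=V$, with $N_1^{(m)}=0$. By (6), $N^{(m)}\to N$ holds $\bar P$-almost everywhere on $\Omega\cap\{\rho\ne0\}$. Fatou's lemma gives
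$$\int_{\{r<r(y)<1\}}\rho^2\operatorname{sech}^2N\,d\bar P\le\int\tanh N_r\,d\dot Q\le0.$$
As $r$ is arbitrary, $\rho=0$ almost everywhere on $\Omega$. This proves Proposition 5. ∎

## 5. Proof of Theorem 1

Along any path with score $s$,
$$P_t(B)=P(B)+tE[s1_B]+o(t)\quad\text{uniformly in }B.\tag{8}$$
Paths constructed for $X$ transfer to $Z$ through the strictly monotone maps $x\mapsto F_j^{-1}(e^{-x})$.

**Known margins.** By (8), the derivative of $\ell(x)$ along a path is $Ds(x)$. Hence every score lies in $\mathcal E_0$, and $\varphi^0_w$ is a gradient of $A(w)$.

Conversely, a dense subspace of $\mathcal E$ meets any closed subspace of finite codimension in a dense subset. By Proposition 5, the functions $\Gamma g$ with $g$ bounded and $\ell^g(e_j)=0$ for all $j$ are therefore dense in $\mathcal E_0$. Their paths in Lemma 4(i) keep the margins fixed. This proves (a).

**Unknown margins: the inclusion.** Let $\omega_j(u,h)$ be the oscillation of $C_j$ on $\{u'\in(0,1]^d:|u'-u|_\infty\le h\}$. Changing one coordinate at a time gives, for $|q-u|_\infty\le h$,
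$$\Big|C(q)-C(u)-\sum_jC_j(u)(q_j-u_j)\Big|\le\sum_j\omega_j(u,h)|q_j-u_j|.\tag{9}$$

Let $u=e^{-x}$ with $x$ smooth, and consider a path with score $s$ and copulas $C_t$. Let $q_j$ be the value of $F_j$ at a $u_j$-quantile of the $j$th margin at time $t$, with $q_j=1$ if $u_j=1$. By (8),
$$q_j=u_j-tE[s\chi_{u^{(j)}}]+o(t),\qquad C_t(u)=C(q)+tE[s\chi_u]+o(t).$$
By (9), $C_t(u)=C(u)+tE[s\psi_u]+o(t)$. So the derivative of $\ell(x)$ is $Ls(x)$. Hence $s\in\mathcal S$, and $\varphi_w$ is a gradient of $A(w)$ at smooth $w$.

**Unknown margins: equality under (R).** Let $\sigma_j=\Gamma g_j$. Lemma 4(iii) gives
$$E[\sigma_j1\{X>x\}]=x_j\partial_jS(x).$$
Pass to the coordinates $\xi=\log x$ and apply $\partial_1\cdots\partial_d$ in the sense of distributions. The $j$th partial derivative of the law of $\log X$ then equals $\sigma_j$ times that law. A finite measure whose first derivatives are finite measures has a density. So $\log X$ has a density $f$ with $\partial_jf=\sigma_jf$. Consequently $\sqrt f\in W^{1,2}(\mathbb R^d)$, with $\partial_j\sqrt f=\frac12\sigma_j\sqrt f$.

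Let $g$ be bounded, and let $f_t$ be the density of $\log X$ along the path of Lemma 4(i). Take $\beta_j\in C_c^\infty(\mathbb R)$ and put $\Phi_t(\xi)=(\xi_j+t\beta_j(\xi_j))_j$. For small $t$, the operators
$$\mathcal U_t\phi=(\phi\circ\Phi_t)(\det\Phi_t')^{1/2}$$
are unitary on $L^2(\mathbb R^d)$, and they converge strongly to the identity. For $\phi\in W^{1,2}$,
$$t^{-1}(\mathcal U_t\phi-\phi)\to\sum_j(\beta_j\partial_j\phi+\tfrac12\beta_j'\phi)\quad\text{in }L^2.$$
The densities $(\mathcal U_t\sqrt{f_t})^2$ differ from $f_t$ only by marginal transformations. They therefore form a path in the model. With $b_j(x)=x\beta_j(\log x)$, its score is
$$\Gamma g+\sum_js_{j,b_j},\qquad\text{where}\quad s_{j,b}=b'(X_j)+\frac{b(X_j)}{X_j}(\sigma_j-1).\tag{10}$$
Differentiating the survival function along this path gives
$$Ds_{j,b}(x)=\ell_j(x)b(x_j),\qquad x>0.\tag{11}$$

Let $\mathcal B$ be the Hilbert space of locally absolutely continuous $b$ on $[0,\infty)$ with $b(0)=0$ and $\|b\|_{\mathcal B}^2=\int b'^2e^{-x}dx<\infty$. The space $C_c^\infty(0,\infty)$ is dense in $\mathcal B$. Indeed, if $b$ is orthogonal to it, then $b'$ is a multiple of $e^x$, and so $b=0$. Hardy's inequalities state that
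$$\int_0^1\frac{b^2}{x^2}\,dx\le4\int_0^1b'^2dx,\qquad\int_0^\infty b^2e^{-x}dx\le4\|b\|_{\mathcal B}^2.$$
With (3), they give $\|s_{j,b}\|\le c\|b\|_{\mathcal B}$. Hence (11) extends to all $b\in\mathcal B$.

Now let $s\in\mathcal S$. Put $s_j(z)=E[s\mid X_j=z]$ and
$$b_j(z)=Ds(ze_j)=-\int_0^\infty s_j(z+t)e^{-t}dt.$$
In $L^2(e^{-z}dz)$, Minkowski's inequality gives $\|b_j\|\le2\|s_j\|$. Also $b_j(0)=0$ and $b_j'=b_j+s_j$. Thus $b_j\in\mathcal B$.

By (11), $D(s-\sum_js_{j,b_j})=Ls$ on the open orthant. So $s-\sum_js_{j,b_j}\in\mathcal E$. By Proposition 5, $s$ is a limit of scores of the form (10). Since the tangent set is closed, this proves (b). ∎

## 6. Proof of Theorem 2

We prove (b) and indicate the changes for (a) at the end.

**Step 1. The restrictions define $\mathcal S$.** Let
$$M(k,u)=kC(u^{1/k})^{k-1}\psi_{u^{1/k}}-\psi_u.$$
This is a bounded, centred random element of $\mathbb H$. Write $M_i$ for its value at the $i$th observation. Define $T:\mathbb H\to L^2_0(P)$ by $T\eta=\langle\eta,M\rangle$, and put $\Sigma=T^*T$. By (2),
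$$(T^*s)(k,e^{-x})=-S(x)\{kLs(x/k)-Ls(x)\}.$$
Hence $\mathcal S\subset\ker T^*$.

Conversely, suppose $T^*s=0$. Since $Ls$ is continuous at smooth points, the bracket vanishes at every smooth $x>0$. So $Ls(rx)=rLs(x)$ for $r$ in the dense set $2^{\mathbb Z}3^{\mathbb Z}$. As $Ls$ is continuous along rays, $s\in\mathcal S$.

Put $R_\lambda=T(\Sigma+\lambda)^{-1}T^*$. By the spectral theorem, $\|R_\lambda\|\le1$ and
$$I-R_\lambda=\lambda(TT^*+\lambda)^{-1}\to\Pi\quad\text{strongly as }\lambda\downarrow0.\tag{12}$$

**Step 2. Linearisation without smoothness.** We need a quantitative form of the empirical copula expansions in [2, 16].

By (1), both $\ell_j(x)$ and $x_j-\ell(x)$ are nondecreasing in $x_j$ and nonincreasing in the other coordinates. So $C_j$ is monotone in each coordinate, with values in $[0,1]$. Its oscillation on a cube is the difference of its values at two fixed opposite corners. Integrating this difference leaves only boundary strips, and so
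$$\int\omega_j(u,h)^2du\le\int\omega_j(u,h)\,du\le ch.\tag{13}$$

Let $C_n$ be the empirical distribution function of the $U_i$, and let $\alpha_n(u)=\mathbb G_n\chi_u$. Then $\sup|\alpha_n|=O_P(1)$. Bernstein's inequality on a grid of mesh $1/n$, together with monotonicity, gives
$$\sup_{|u-u'|_\infty\le n^{-2/5}}|\alpha_n(u)-\alpha_n(u')|=O_P(n^{-1/5}\sqrt{\log n}).$$

Let $q_j$ be the $\lfloor nu_j\rfloor$th order statistic of $U_{1j},\dots,U_{nj}$, taken to be $0$ when the index is $0$. Then $\hat U_i\le u$ if and only if $U_i\le q$. So $\hat C(u)=C_n(q)$, and
$$\sqrt n(q_j-u_j)=-\alpha_n(q^{(j)})+O(n^{-1/2}).$$
Consequently, uniformly in $u$, the quantities $|q-u|_\infty$, $|\hat C(u)-C(u)|$ and $n^{-1}\sum_i|\hat\chi_{u,i}-\chi_u(U_i)|$ are all $O_P(n^{-1/2})$.

Using (9) and $h=n^{-1/3}$, we obtain, uniformly in $u$,
$$|\sqrt n(\hat C-C)(u)-\mathbb G_n\psi_u|\le O_P(n^{-1/6})+\sum_j\omega_j(u,h)|\alpha_n(u^{(j)})|,\tag{14}$$
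$$|\hat C_j(u)-C_j(u)|\le O_P(n^{-1/6})+\omega_j(u,h)\qquad(u_j>h).\tag{15}$$
The image of Lebesgue measure under $u\mapsto u^{1/k}$ has bounded density. Since $C(u^{1/k})^k=C(u)$, the bounds (13)–(15) imply
$$\|\sqrt n\,\hat m-\mathbb G_nM\|=O_P(n^{-1/6}),\qquad\frac1n\sum_i\|\hat M_i-M_i\|^2=O_P(n^{-1/3}).\tag{16}$$

**Step 3. The correction term.** Let $\hat\gamma_u=n^{-1}\sum_i\hat\chi_{u,i}\hat M_i$. We claim that
$$\|\hat\Sigma-\Sigma\|+\sup_u\|\hat\gamma_u-T^*\chi_u\|=O_P(n^{-1/6}).\tag{17}$$
By Step 2, we may replace $\hat M_i$ and $\hat\chi_{u,i}$ by $M_i$ and $\chi_u(U_i)$. The first term is then $O_P(n^{-1/2})$, by a second-moment bound in the Hilbert–Schmidt norm. For the second term, fix $(k,u')$. The maximal inequality for VC classes gives
$$E\sup_u|\mathbb G_n\{\chi_uM(k,u')\}|^2\le c.$$
Integrating over $(k,u')$ proves (17).

Put
$$\hat W_n(u)=n^{-1/2}\sum_i\hat a_i\hat\chi_{u,i}=\langle\hat\gamma_u,(\hat\Sigma+\lambda)^{-1}\sqrt n\,\hat m\rangle,$$
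$$W_n(u)=\mathbb G_nR_\lambda\chi_u=\langle T^*\chi_u,(\Sigma+\lambda)^{-1}\mathbb G_nM\rangle.$$
The resolvent identity, (16) and (17) give
$$\sup_u|\hat W_n(u)-W_n(u)|=O_P(\lambda^{-2}n^{-1/6})=o_P(1).\tag{18}$$

For $f\in L^2_0(P)$ and large $n$,
$$\|R_\lambda f\|_2\le\|f\|_2,\qquad\|R_\lambda f\|_\infty\le c\lambda^{-1}\|f\|_2\le\sqrt n\,\|f\|_2.$$
Rosenthal's inequality gives $E|\mathbb G_nR_\lambda f|^p\le c_p\|f\|_2^p$ for every $p\ge2$. Also $\|\chi_u-\chi_{u'}\|_2^2\le|u-u'|_1$. Kolmogorov's criterion, with $p>2d$, shows that $(W_n)$ is tight in the space of continuous functions on $[0,1]^d$.

**Step 4. Conclusion.** By (14), (15) and (18), uniformly in $u\in[e^{-1},1]^d$,
$$|\sqrt n(\hat C^*-C)(u)-\mathbb G_n(I-R_\lambda)\psi_u|\le o_P(1)+\sum_j\omega_j(u,h)\big(|\alpha_n(u^{(j)})|+|W_n(u^{(j)})|\big).$$
Let $u=e^{-w}$ with $w$ smooth. If $u_j<1$, then $\omega_j(u,h)\to0$. If $u_j=1$, the bracket vanishes. So the right side is $o_P(1)$. By (12) and Chebyshev's inequality,
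$$\mathbb G_n(I-R_\lambda)\psi_u=\mathbb G_n\Pi\psi_u+o_P(1).$$
Since $C(e^{-w})\ge e^{-1}>\frac14$, the delta method gives the stated expansion.

Suppose now that all points are smooth. For each $\delta>0$, $\omega_j(u,h)\to0$ uniformly on $\{u_j\le1-\delta\}$. On $\{u_j>1-\delta\}$, the bracket is uniformly small for small $\delta$, by asymptotic equicontinuity. So the remainder is uniformly $o_P(1)$. The main term is a fixed bounded linear image of $\alpha_n-W_n$, and is therefore asymptotically tight. This gives weak convergence in $\ell^\infty(\Delta)$.

By Section 5, $\varphi_w$ is a gradient and all scores lie in $\mathcal S$. So $\Pi\varphi_w$ is also a gradient, and regularity follows from Le Cam's third lemma. Under (R), $\Pi\varphi_w$ lies in the tangent space by Theorem 1(b). It is therefore the efficient influence function.

For (a), replace $\psi$ by $\chi$ and $L$ by $D$. The $d$ appended coordinates impose $Ds((\log2)e_j)=0$, so $\ker T^*=\mathcal E_0$. All terms involving $C_j$ or $\omega_j$ disappear, and Theorem 1(a) gives efficiency. ∎

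## 7. Proof of Theorem 3

**(a)** For $s\in\mathcal S$, equation (2) gives
$$E[s\varphi^\kappa]=\int r^{-1}Ls(rw)\,\kappa(dr)=E[s\varphi_w].$$
So $\Pi\varphi^\kappa=\Pi\varphi_w$. The inequality follows, with equality if and only if $\varphi^\kappa\in\mathcal S$.

**(b)** Suppose $\varphi^\kappa\in\mathcal S$, and write $\kappa(r)$ for the density. By definition,
$$\varphi^\kappa(x)=\phi\big(\min_jx_j/w_j\big)+\phi_1(x_1)+\phi_2(x_2),\qquad\phi'(r)=-e^{rA(w)}\kappa(r)/r,$$
with $\phi,\phi_1,\phi_2\in C^1(0,\infty)$. Near the ray through $w$, the law $P$ has density $f=S(\ell_1\ell_2-\partial_1\partial_2\ell)$.

Fix $r_0>0$ and a small rectangle around $r_0w$, with upper corner $z$. On this rectangle,
$$E[\varphi^\kappa1\{X>x\}]=G(x)+a_1(x_1)+a_2(x_2),\qquad G(x)=\int_{x_1}^{z_1}\!\!\int_{x_2}^{z_2}\varphi^\kappa f,$$
with $a_1,a_2$ continuous. Hence $G/S+L\varphi^\kappa$ is a sum of terms $K(x)a(x_j)$, with $K\in C^3$ and $a$ continuous.

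Let $\zeta$ be smooth and supported near 1, with $\int t\zeta(t)\,dt=0$. The map $H\mapsto\int\zeta(t)H(t\,\cdot)\,dt$ annihilates the homogeneous function $L\varphi^\kappa$. It sends each term $K(x)a(x_j)$ to a $C^3$ function, as the substitution $t'=tx_j$ shows. So $\int\zeta(t)(G/S)(tx)\,dt$ is $C^3$ near $r_0w$.

The function $G$ is $C^2$, and $\partial_2\partial_1^2G=\partial_1(\varphi^\kappa f)$ off the ray. So the jump of $\partial_2\partial_1^2(G/S)$ across the ray at $rw$ is a fixed nonzero multiple of
$$J(r)=\phi'(r)\{\ell_1(w)\ell_2(w)-r^{-1}\partial_1\partial_2\ell(w)\}.$$
Therefore $\int\zeta(t)t^3J(tr_0)\,dt=0$ for all such $\zeta$. It follows that $r^2J(r)$ is constant, which forces the stated form of $\kappa$.

Finally, if $\ell_1(w)=0$, convexity and monotonicity give $A(w)=w_2$, and similarly for $\ell_2$. So $\ell_1(w)\ell_2(w)>0$. Hence neither the Pickands density nor the CFG density has the stated form.

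**(c)** At independence, $Q$ has $d$ atoms, and (R) holds with $g_j$ the indicator of the $j$th atom. Then $\sigma_j=1-X_j$, and every score (10) is a sum of functions of single coordinates. These scores are dense in $\mathcal S$. Since $E[\psi_u\mid U_j]=0$ for each coordinate $U_j$, we get $\varphi_w\perp\mathcal S$. ∎

## 8. Verifying (R)

For nonempty $I\subset\{1,\dots,d\}$, consider the face on which exactly the coordinates in $I$ are finite. Suppose that $\mu$ has a $C^1$ Lebesgue density $p_I$, possibly zero, on each face, and that
$$\int_{r(y)<1}\frac{(y_j\partial_jp_I)^2}{p_I}\,dy_I<\infty\qquad(j\in I).\tag{19}$$

Put $g_j=1+y_j\partial_j\log p_I$ on faces with $j\in I$, and $g_j=0$ on the others. Then $g_j$ is constant on rays and lies in $L^2(Q)$. Integrating in $y_j$ gives
$$\ell^{g_j}(x)=\sum_{I\ni j}\int_{y\not>x}\partial_j(y_jp_I)\,dy_I=\sum_{I\ni j}x_j\int_{y_{I\setminus j}>x_{I\setminus j}}p_I(x_j,y_{I\setminus j})\,dy_{I\setminus j}.$$
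The boundary terms at $0$ and $\infty$ vanish, because $y_jp_I$ lies in $W^{1,1}$ as a function of $\log y_j$ on almost every line or half-line involved. The right side equals $x_j\ell_j(x)$ for almost every $x_j$. Since the left side is continuous, equality holds everywhere. So (19) implies (R).

For the logistic, asymmetric logistic, Dirichlet and nondegenerate extremal-$t$ models, $y_j\partial_j\log p_I$ is bounded. For the nondegenerate Hüsler–Reiss model, it is affine in the log-ratios $\log(y_i/y_k)$, which are Gaussian under $\mu|_{\{y_k<1\}}$. Hence (19) holds in all these models.

For $d=2$, write $a(t)=\ell(1-t,t)$. The interior density is $t(1-t)a''(t)/(y_1+y_2)$, where $t=y_2/(y_1+y_2)$. So (R) holds whenever $a\in C^3(0,1)$ and
$$\int_0^1t^2(1-t)^2\,\frac{a'''(t)^2}{a''(t)}\,dt<\infty,$$
with the convention $0/0=0$.
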